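# Efficiency of R-estimators with proportionally many regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a fixed number of regressors, the normal scores R-estimator is never less efficient than least squares. We prove that this theorem of Chernoff and Savage remains true when the number $p$ of random regressors satisfies $p/n\to\kappa$, for every $\kappa\in(0,1)$. The Hodges–Lehmann bound $0.864$ for Wilcoxon scores does not remain true. Both facts follow from the exact limiting error of an arbitrary R-estimator, which we find by treating the estimation error as a measurement error in the responses. For normal regressors and any continuous error distribution, we also determine the smallest error attainable with a convex loss, even one chosen from the data. An R-estimator attains it without knowledge of the error distribution.

**Keywords:** asymptotic relative efficiency; Chernoff–Savage theorem; high-dimensional regression; Jaeckel dispersion; measurement error; R-estimator.

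## 1. Introduction

In genetics, chemometrics and econometrics, the number of regression coefficients is often a sizeable fraction of the number of observations. The errors in such data are seldom normal, and their distribution is hard to judge, because fitting many coefficients distorts the residuals. An estimator that can replace least squares without loss, whatever the errors, is therefore valuable.

For a fixed number of regressors such an estimator is available. Chernoff and Savage [3] proved that normal scores have efficiency at least one relative to the classical procedure. Hodges and Lehmann [10] had obtained the bound $0.864$ for Wilcoxon scores. The R-estimators of Jurečková [14] and Jaeckel [13] inherit both bounds.

Huber [12] drew attention to a growing number of regressors. For $p/n\to\kappa\in(0,1)$, the error of M-estimators was described by El Karoui et al. [5], Donoho and Montanari [4] and Thrampoulidis, Abbasi and Hassibi [19]; see [17] for fixed designs and [23] for heteroscedastic errors. Classical comparisons can be reversed in this regime: under Laplace errors, least squares beats maximum likelihood when $\kappa$ is large enough [5]. Bean et al. [1] found the optimal loss for a known log-concave error density. Feng et al. [6] found the optimal convex loss without log-concavity, in fixed dimension. Recent results on rank regression rest on sparsity [22] or on a Bahadur representation [21], and neither is available here.

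To our knowledge, two questions have remained open. Does the Chernoff–Savage theorem hold when $p/n\to\kappa$? And what is the best convex estimator in this regime when the error distribution is neither log-concave nor known? We answer both.

Our starting point is the work of Jurečková, Koul, Navrátil and Picek [15] on measurement errors. They absorb an independent measurement error into the model error, so that the rank procedure operates under the convolved distribution. They then pass from pointwise limits to the estimator by convexity of Jaeckel's dispersion. We apply this idea to a model in which nothing is mismeasured. The many small coordinates of $\widehat{\boldsymbol\beta}-\boldsymbol\beta$ act as a normal measurement error, whose variance solves an equation. Large coordinates would act as a further measurement error, and we exclude them by showing that it strictly increases the dispersion.

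Several tools are borrowed. We use Gaussian comparison [8, 20] as in [19], whose general theorem allows nonseparable losses but assumes the limits and uniqueness that have to be proved here. Isotonic projections play a related role for sorted penalties in [11], and [2] gives lower bounds for convex penalties. The treatment of nonnormal regressors follows the plan of Oymak and Tropp [18]. The use of Jensen's inequality in Section 4.1 goes back to Gastwirth and Wolff [7].

## 2. Model and preliminary considerations

We observe
$$Y_i=\beta_0+\mathbf x_i^\top\boldsymbol\beta+e_i,\qquad i=1,\dots,n,$$
where $\boldsymbol\beta\in\mathbb R^p$ and $\beta_0$ is a nuisance parameter. Let $R_i(\mathbf b)$ be the rank of $Y_i-\mathbf x_i^\top\mathbf b$. An R-estimator minimizes the convex, piecewise linear dispersion
$$\sum_{i=1}^n a_n(R_i(\mathbf b))\,(Y_i-\mathbf x_i^\top\mathbf b).\tag{2.1}$$
We denote by $\widehat{\boldsymbol\beta}_n$ the centroid of the set of minimizers, or any minimizer if that set is unbounded. Limits refer to $n\to\infty$. We use the following conditions.

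**(A.1)** The function $\varphi$ on $(0,1)$ is nondecreasing, nonconstant and square-integrable, with $\int\varphi=0$. The scores $a_n(i)$ are nondecreasing, sum to zero, and satisfy $\int_0^1\{a_n(\lceil nt\rceil)-\varphi(t)\}^2dt\to0$.

**(F.1)** The $e_i$ are independent of the regressors and i.i.d. with a fixed continuous distribution function $F$.

**(X.1)** $p/n\to\kappa\in(0,1)$, and $\mathbf x_i=\boldsymbol\mu+\boldsymbol\Sigma^{1/2}\boldsymbol\xi_i$ with arbitrary unknown $\boldsymbol\mu$ and positive definite $\boldsymbol\Sigma$. The entries $\xi_{ij}$ are i.i.d. with a fixed sub-Gaussian law of mean zero and variance one.

**(X.2)** The $\xi_{ij}$ are normal.

The usual exact and approximate scores satisfy (A.1) after centering [9, Section V.1]. Condition (F.1) requires neither a density nor moments. We write $|\mathbf b|_\Sigma^2=\mathbf b^\top\boldsymbol\Sigma\mathbf b$.

Let $e\sim F$, and let $G$ be an independent standard normal variable, with distribution function $\Phi$. For $r>0$ put
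$$Z_r=e+rG,$$
and let $m_r$, $M_r$ and $Q_r$ be its density, distribution function and quantile function. Let $\Psi$ be the class of nondecreasing 1-Lipschitz functions on $\mathbb R$. For $c>0$, let $\psi_{r,c}$ minimize
$$\mathbb E\{\psi(Z_r)-c\,\varphi(M_r(Z_r))\}^2\quad\text{over }\psi\in\Psi .$$
Consider the equations
$$\mathbb E\,\psi_{r,c}'(Z_r)=\kappa,\qquad \mathbb E\,\psi_{r,c}^2(Z_r)=\kappa r^2.\tag{2.2}$$

**Theorem 2.1.** *Under (A.1), (F.1) and (X.1), the system (2.2) has exactly one solution $(r_0,c_0)\in(0,\infty)^2$, and*
$$|\widehat{\boldsymbol\beta}_n-\boldsymbol\beta|_\Sigma\stackrel p\to r_0.\tag{2.3}$$
*The same convergence holds uniformly over all minimizers of (2.1). If (X.2) also holds, then for any nonrandom $\mathbf d_n\ne\mathbf 0$,*
$$\frac{n^{1/2}\,\mathbf d_n^\top(\widehat{\boldsymbol\beta}_n-\boldsymbol\beta)}{(\mathbf d_n^\top\boldsymbol\Sigma^{-1}\mathbf d_n)^{1/2}}\stackrel{\mathcal D}\to\mathcal N(0,r_0^2/\kappa).\tag{2.4}$$

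If $c_0\,\varphi\circ M_{r_0}$ itself belongs to $\Psi$, then (2.2) gives
$$\frac{r_0^2}{\kappa}=\frac{\int\varphi^2}{\{\int\varphi(M_{r_0})\,dm_{r_0}\}^2}.$$
The right side is the variance factor of [15] for responses measured with an $\mathcal N(0,r_0^2)$ error. In general the projection on $\Psi$ changes the scores, so the classical efficiency bounds cannot simply be applied to $m_{r_0}$.

If $F$ has variance $\sigma^2<\infty$, the squared error of least squares has the well-known limit $\kappa\sigma^2/(1-\kappa)$. The relative efficiency of the R-estimator is thus
$$\operatorname{ARE}_\kappa(\varphi,F)=\frac{\kappa\sigma^2}{(1-\kappa)r_0^2}.$$

**Theorem 2.2.** *For every $\kappa\in(0,1)$ and every continuous $F$ with finite variance,*
$$\operatorname{ARE}_\kappa(\Phi^{-1},F)\ge1,$$
*with equality if and only if $F$ is normal. Any $\varphi$ that is not a multiple of $\Phi^{-1}$ has efficiency less than one at normal $F$.*

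**Corollary 2.1.** *For Wilcoxon scores, normal $F$ and $\kappa\le2^{-1/2}$, the efficiency is $(3/\pi-\kappa)/(1-\kappa)$. It is below $0.864$ for $0.67\le\kappa\le2^{-1/2}$.*

We turn to the second question. Let $\mathcal A_n$ be the random set of all $\mathbf b$ with at least one of the following properties:

- $\mathbf b$ minimizes (2.1) for some nonzero nondecreasing scores with sum zero;
- together with an intercept $b_0$, it minimizes $\sum_i\ell(Y_i-b_0-\mathbf x_i^\top\mathbf b)$ for some convex $\ell:\mathbb R\to\mathbb R$ having a unique minimizer.

Thus $\mathcal A_n$ contains all such R- and M-estimators, even if the scores or the loss depend on the data, on $F$ and on $\boldsymbol\beta$.

Define
$$\zeta_r(t)=\mathbb E\{G\mid Z_r=Q_r(t)\}=-r\,\frac{m_r'}{m_r}(Q_r(t)).$$
Let $\varphi_r^*$ be the projection of $\zeta_r$ on the cone of nondecreasing functions in $L_2(0,1)$, and let $\iota(r)$ be its $L_2$ norm. Then $\iota^2(r)/r^2$ is the antitonic information of $m_r$ in the sense of [6].

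We also define an estimator $\widetilde{\boldsymbol\beta}_n$ that does not involve $F$. Fix a sequence $\varphi_1,\varphi_2,\dots$ that is $L_2$-dense among the functions allowed in (A.1). Set aside $J=\lfloor n^{1/2}\rfloor$ disjoint pairs of observations. From the remaining observations compute the R-estimators $\widehat{\boldsymbol\beta}^{(k)}$, $k\le J$, whose scores are the averages of $\varphi_k$ over $n-2J$ equal intervals. Let $\widetilde{\boldsymbol\beta}_n$ be the first of them that maximizes
$$T_k=J^{-1}\sum_{\text{pairs }(i,j)}\exp\Big[-\tfrac12\big\{Y_i-Y_j-(\mathbf x_i-\mathbf x_j)^\top\widehat{\boldsymbol\beta}^{(k)}\big\}^2\Big].$$

**Theorem 2.3.** *Under (F.1), (X.1) and (X.2), the equation $\iota^2(r)=\kappa$ has exactly one solution $r_*$. Moreover:*

*(i) $r_0=r_*$ for $\varphi=\varphi^*_{r_*}$;*

*(ii) $\inf_{\mathbf b\in\mathcal A_n}|\mathbf b-\boldsymbol\beta|_\Sigma\stackrel p\to r_*$;*

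*(iii) $\widetilde{\boldsymbol\beta}_n$ satisfies (2.3) and (2.4) with $r_*$ in place of $r_0$.*

For log-concave errors, $\zeta_r$ is already nondecreasing. The equation then becomes $r^2\mathcal I(m_r)=\kappa$, with $\mathcal I$ the Fisher information, which is the bound of [1]. All three theorems concern regressors of the form (X.1); we make no claim for arbitrary fixed designs.

## 3. Proof of Theorem 2.1

The proof has five steps:

1. Structure and stability of the projected scores.
2. Strict minimality of a limiting dispersion at $r_0$, also against added measurement errors.
3. Convergence of an auxiliary Gaussian problem to this limit.
4. Passage to the estimator by convexity, for normal regressors.
5. Extension to the regressors of (X.1).

By equivariance we take $\beta_0=0$, $\boldsymbol\beta=\boldsymbol\mu=\mathbf 0$ and $\boldsymbol\Sigma=\mathbf I$. We put $X=(\xi_{ij})$ and drop boldface.

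The Euclidean norm is $|\cdot|$, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(0,1)$. Vectors in $\mathbb R^n$ are identified with step functions, so that $\langle u,y\rangle=n^{-1}\sum u_iy_i$. We write $y^\uparrow$ for the nondecreasing rearrangement of $y$, and $[x]_K$ for $x$ truncated to $[-K,K]$.

For a score vector $a$, let $\mathcal P$ be the convex hull of its permutations, which is the set of vectors majorized by $a$. Then (2.1) equals $nD(e-Xb)$, where
$$D(y)=D_a(y)=\langle a,y^\uparrow\rangle=\max_{u\in\mathcal P}\langle u,y\rangle .$$

Rearrangement is a contraction: $\|y^\uparrow-z^\uparrow\|\le\|y-z\|$. The same holds for the quantile functions of two random variables whose difference is square-integrable. In particular,
$$\big|\{D_a(y+w)-D_a(y)\}-\{D_{a'}(y+w)-D_{a'}(y)\}\big|\le\|a-a'\|\,\|w\|.\tag{3.1}$$

The function $H(t)=\int_t^1\varphi$ is concave, vanishes at $0$ and $1$, and has maximum $\|\varphi\|_1/2$. Hence, for nondecreasing $f\in L_2$,
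$$H\ge\tfrac12\varepsilon\|\varphi\|_1\ \text{ on }[\varepsilon,1-\varepsilon],\qquad\langle\varphi,f\rangle=\int H\,df,\tag{3.2}$$
and $\langle\varphi,f\rangle>0$ unless $f$ is constant.

### 3.1. Projection of the scores

Let $Q$ be a nondecreasing real function on $(0,1)$, not necessarily integrable. The set
$$\mathcal C(Q)=\{q\in L_2:\ Q-q\text{ is nondecreasing}\}$$
is closed, convex and contains $0$. Let $q_c$ be the projection of $c\varphi$ on it, and put
$$\eta=Q-q_c,\qquad\Delta(t)=\int_t^1(c\varphi-q_c),\qquad V_\varepsilon(Q)=\inf_{x\in\mathbb R}\int_\varepsilon^{1-\varepsilon}(Q-x)^2 .$$
As $\varepsilon\to0$, $V_\varepsilon(Q)$ tends to $\operatorname{Var}Q\in[0,\infty]$.

**Lemma 3.1.** *(i) We have $\int q_c=0$, $\|q_c\|\le c\|\varphi\|$ and $\Delta\ge0$. The function $\eta$ is constant on each interval where $\Delta>0$, and $q_c=\psi\circ Q$ for some $\psi\in\Psi$. For bounded nondecreasing $f$,*
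$$\langle q_c,f\rangle\le c\langle\varphi,f\rangle,\quad\text{with equality for }f=[\eta]_K.\tag{3.3}$$

*(ii) If $\rho>0$ and $\rho^2<V_\varepsilon(Q)$, exactly one $c$ gives $\|q_c\|=\rho$, and $c\le2\rho/(\varepsilon\|\varphi\|_1)$. This $q_c$ is the unique maximizer of $\langle\varphi,q\rangle$ over $q\in\mathcal C(Q)$ with $\|q\|\le\rho$.*

*Proof.* (i) Write $q=q_c$. Since $0\in\mathcal C(Q)$, we have $\|q\|\le c\|\varphi\|$. The projection satisfies
$$\langle c\varphi-q,\tilde q-q\rangle\le0\qquad\text{for all }\tilde q\in\mathcal C(Q).\tag{3.4}$$
The choices $\tilde q=q-f$ and $\tilde q=q+[\eta]_K$ are admissible and give (3.3). Taking constants and indicators for $f$ gives $\int q=0$ and $\Delta\ge0$. The equality in (3.3) reads $\int\Delta\,d[\eta]_K=0$, so $d\eta$ vanishes on $\{\Delta>0\}$.

A zero $t\in(0,1)$ of $\Delta$ is a minimum, so $q(t-)\le c\varphi(t-)$ and $q(t+)\ge c\varphi(t+)$. Let $s<t$ be continuity points of $Q$ and $\eta$. If $\Delta$ has no zero in $[s,t]$, then $q(t)-q(s)=Q(t)-Q(s)$. Otherwise, with $s'$ and $t'$ its first and last zeros there,
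$$q(s)\le q(s'-)\le c\varphi(s'-)\le c\varphi(t'+)\le q(t'+)\le q(t).$$
In both cases $0\le q(t)-q(s)\le Q(t)-Q(s)$. Thus $q=\psi\circ Q$ with $\psi\in\Psi$.

(ii) If $\|q_c\|\le\rho$, then $\Delta$ has a zero $t\in[\varepsilon,1-\varepsilon]$. Otherwise $Q-q_c$ would be constant on this interval, and $\|q_c\|^2\ge V_\varepsilon(Q)$. At the zero, $cH(t)=\int_t^1q_c\le\rho$, and (3.2) bounds $c$. Since $q_c$ is continuous in $c$ and $q_0=0$, some $c$ gives $\|q_c\|=\rho$.

For this $c$ and any other feasible $\tilde q$, (3.4) gives
$$c\langle\varphi,\tilde q-q_c\rangle\le\langle q_c,\tilde q\rangle-\rho^2<0.$$
So the maximizer is unique. As $\eta$ is nonconstant, the equality in (3.3) for large $K$ determines $c$. ∎

By part (i), $\psi_{r,c}$ is well defined, and $\psi_{r,c}\circ Q_r$ is the projection of $c\varphi$ on $\mathcal C(Q_r)$. We denote the maximizer in (ii) by $q[Q,\varphi,\rho]$, and put $q[Q,\varphi,0]=0$.

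**Lemma 3.2.** *Suppose that $Q^n\to Q$ a.e., $\varphi^n\to\varphi$ in $L_2$, and $\rho_n\to\rho>0$ with $\rho^2<\operatorname{Var}Q$. Then $q^n=q[Q^n,\varphi^n,\rho_n]$ converges in $L_2$ to $q=q[Q,\varphi,\rho]$.*

*Proof.* Since $V_\varepsilon(Q^n)\to V_\varepsilon(Q)$, the $q^n$ are defined for large $n$. They are monotone and bounded in $L_2$. By Helly's theorem, every subsequence has a further subsequence converging a.e. and weakly to some $\tilde q\in\mathcal C(Q)$ with $\|\tilde q\|\le\rho$.

Write $q=\psi\circ Q$. For fixed $K$ and $\theta\in(0,1)$, bounded convergence shows that $\theta[\psi\circ Q^n]_K$ is eventually feasible in the $n$th problem. Hence $\langle\varphi,\tilde q\rangle\ge\theta\langle\varphi,[q]_K\rangle$. Letting $\theta\to1$ and $K\to\infty$, we get $\tilde q=q$ by uniqueness. Finally $\|q^n\|\to\|q\|$, so the convergence is strong. ∎

### 3.2. The limiting dispersion under measurement errors

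Let $\mathcal M$ be the set of nondecreasing $f$ with $\|f\|\le1$, so that $\iota(r)=\sup_{f\in\mathcal M}\langle f,\zeta_r\rangle$. By Helly's theorem and uniform integrability, $\mathcal M$ is compact in $L_{4/3}$. Consequently, if $\zeta^n$ is bounded in $L_4$ and $\int_0^t\zeta^n\to\int_0^t\zeta$ for all $t$, then
$$\sup_{f\in\mathcal M}|\langle f,\zeta^n-\zeta\rangle|\to0.\tag{3.5}$$

**Lemma 3.3.** *The map $r\mapsto\zeta_r$ is continuous in $L_2$. The function $\iota$ is continuous, takes values in $(0,1)$, and has limits $0$ at zero and $1$ at infinity.*

*Proof.* The function $\zeta_r$ is pointwise continuous in $r$, and $\int\zeta_r^4\le\mathbb EG^4$. This proves both continuity statements. Since $F$ is nondegenerate, $\operatorname{Var}(G\mid Z_r)>0$, so $\iota(r)\le\|\zeta_r\|<1$. Also $\int_t^1\zeta_r=rm_r(Q_r(t))>0$, so $\iota(r)>0$.

As $r\to0$, uniform continuity of $F$ gives $rm_r(z)=\mathbb E\,\Phi'((z-e)/r)\to0$ uniformly in $z$. Hence $\iota(r)\to0$ by (3.5). As $r\to\infty$, the test function $[Q_r/r]_K$ gives
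$$\liminf\iota(r)\ge\mathbb E(G[G]_K)\big/(\mathbb E[G]_K^2)^{1/2},$$
and the right side tends to one as $K\to\infty$. ∎

Let $v$ be a *measurement error*: a variable independent of $(e,G)$, with mean zero and finite variance. For $r\ge0$, let $Q_{v,r}$ be the quantile function of $e+v+rG$. Its variance is at least $r^2$, so we may define
$$\eta_{v,r}=Q_{v,r}-q[Q_{v,r},\varphi,r\sqrt\kappa],\qquad L(v,r)=\langle\varphi,\eta_{v,r}-F^{-1}\rangle .$$
The contraction property shows that $\eta_{v,r}-F^{-1}\in L_2$. Put $L(r)=L(0,r)$.

For $r>0$, Lemma 3.1 gives a unique $c_r$ satisfying the second equation of (2.2). Write $\psi_r=\psi_{r,c_r}$. By Gaussian integration by parts,
$$\lambda(r):=\frac{\mathbb E\,G\psi_r(Z_r)-\kappa r}{c_r}=\frac r{c_r}\{\mathbb E\psi_r'(Z_r)-\kappa\}.$$
Solutions of (2.2) therefore correspond to zeros of $\lambda$.

**Lemma 3.4.** *For $s>0$, $r\ge0$ and every measurement error $v$,*
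$$L(v,r)\ge L(s)+(r-s)\lambda(s),\tag{3.6}$$
*with strict inequality if $r>0$ and $(v,r)\ne(0,s)$. The function $\lambda$ is strictly increasing and has a zero $r_0$. Moreover,*
$$L(v,r)>L(r_0)\qquad\text{whenever }(v,r)\ne(0,r_0).\tag{3.7}$$

*Proof.* Write $q[Q_{v,r},\varphi,r\sqrt\kappa]=\tilde\psi\circ Q_{v,r}$, and put
$$U=\psi_s(Z_s),\quad W=Z_s-U,\qquad\tilde U=\tilde\psi(e+v+rG),\quad\tilde W=e+v+rG-\tilde U .$$
The quantile functions of $W$ and $\tilde W$ are $\eta_{0,s}$ and $\eta_{v,r}$. The rearrangement inequality and (3.3) give
$$\mathbb E\,U[\tilde W]_K\le c_s\langle\varphi,[\eta_{v,r}]_K\rangle,\qquad\mathbb E\,U[W]_K=c_s\langle\varphi,[\eta_{0,s}]_K\rangle .$$
Subtract and let $K\to\infty$. Dominated convergence applies because $\tilde W-W$ and $\eta_{v,r}-\eta_{0,s}$ are square-integrable. Since $\mathbb E\,Uv=0$,
$$c_s\{L(v,r)-L(s)\}\ge\mathbb E\,U(\tilde W-W)=(r-s)\,\mathbb E\,UG+\kappa s^2-\mathbb E\,U\tilde U .$$
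By Cauchy–Schwarz, $\mathbb E\,U\tilde U\le\kappa sr$. This proves (3.6).

If $r>0$, equality requires $\tilde U=(r/s)U$. By continuity,
$$\tilde\psi(x+y+rg)=(r/s)\,\psi_s(x+sg)$$
for all real $g$ and all $x,y$ in the supports of $e$ and $v$. Two distinct values of $y$ would make $\tilde\psi$ periodic. This is impossible for a nonconstant monotone function, so $v=0$. Substituting $g=(t-x)/s$ and using two distinct values of $x$ makes $\tilde\psi$ periodic unless $r=s$. This proves strictness. It follows that $L$ is strictly convex on $(0,\infty)$ and that $\lambda$ is strictly increasing.

By Lemmas 3.2 and 3.3, $\mathbb E\psi_r'(Z_r)=\langle\psi_r\circ Q_r,\zeta_r\rangle/r$ is continuous in $r$. It is at most $\sqrt\kappa\,\iota(r)$, which is less than $\kappa$ for small $r$.

As $r\to\infty$, $Q_r/r\to\Phi^{-1}$ pointwise. The functions $(Q_r-F^{-1})/r$ are bounded in $L_2$, so they converge weakly to $\Phi^{-1}$. By Lemma 3.2,
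$$L(r)/r\to\big\langle\varphi,\ \Phi^{-1}-q[\Phi^{-1},\varphi,\sqrt\kappa]\big\rangle .$$
The second factor is nondecreasing, has mean zero, and is nonzero because $\kappa<1$. The limit is therefore positive by (3.2). So $L(r)>L(1)$ for large $r$, and (3.6) gives $\lambda(r)>0$. Hence $\lambda$ has a zero $r_0$.

For $r>0$, (3.7) follows from (3.6) with $s=r_0$. For $r=0$, take $s=r_0/2$. ∎

### 3.3. Gaussian comparison

Let $g\in\mathbb R^n$ and $h\in\mathbb R^p$ be standard normal vectors, independent of each other and of everything else. Put $k_n=|h|/\sqrt n$, so that $k_n\to\sqrt\kappa$ a.s. Define
$$\Lambda_n(y,r)=\max_{u\in\mathcal P}\{\langle u,y+rg\rangle-rk_n\|u\|\}=\min_{\|w\|\le rk_n}D(y+rg-w).\tag{3.8}$$
The two expressions agree by the minimax theorem. The first shows that $\Lambda_n$ is convex in $r$, with Lipschitz constant at most $\|a\|(\|g\|+k_n)$.

We use the Gaussian min–max theorem [8, 20]. Let $X^\circ$ be an $n\times p$ standard normal matrix, let $T$ and $\mathcal U$ be compact, and let $f$ be continuous. Put
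$$A=\min_{b\in T}\max_{u\in\mathcal U}\{u^\top X^\circ b+f(b,u)\},\qquad A'=\min_{b\in T}\max_{u\in\mathcal U}\{|b|g^\top u+|u|h^\top b+f(b,u)\}.$$
Then $P(A<t)\le2P(A'\le t)$. If both sets are convex and $f$ is convex–concave, then also $P(A>t)\le2P(A'\ge t)$.

Now $h^\top b\ge-|h||b|$, with equality in the direction of $-h$. For nonrandom $y$ and compact $T$ we obtain
$$P\Big\{\min_{b\in T}D(y-X^\circ b)<t\Big\}\le2P\Big\{\min_{b\in T}\Lambda_n(y,|b|)\le t\Big\},\tag{3.9}$$
$$P\Big\{\min_{|b|\le r}D(y-X^\circ b)>t\Big\}\le2P\Big\{\min_{s\le r}\Lambda_n(y,s)\ge t\Big\}.\tag{3.10}$$

**Lemma 3.5.** *Let $e^n,y^n\in\mathbb R^n$ be nonrandom, with $\|y^n-e^n\|$ bounded. Suppose that their empirical laws converge to those of $e$ and $e+v$, where $v$ is a measurement error. Then*
$$\Lambda_n(y^n,r)-D(e^n)\to L(v,r)\quad\text{a.s.},$$
*uniformly for bounded $r\ge0$. In particular, $L(v,\cdot)$ is continuous.*

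*Proof.* Fix $r>0$ and put $z=y^n+rg$. By Hoeffding's inequality and the Borel–Cantelli lemma, the empirical law of $z$ converges a.s. to that of $e+v+rG$. So $z^\uparrow\to Q_{v,r}$ a.e.

For large $n$, apply Lemma 3.1 to $q^n=q[z^\uparrow,a_n,rk_n]=\psi\circ z^\uparrow$, with multiplier $c$. Put
$$w=\psi(z),\qquad u=w/c.\tag{3.11}$$
The relations $\Delta\ge0$ and $\int q^n=0$ say that $u\in\mathcal P$. The equality in (3.3) gives
$$D(z-w)=\langle u,z-w\rangle=\langle u,z\rangle-rk_n\|u\|.$$
Hence $u$ and $w$ are optimal in (3.8), and
$$\Lambda_n(y^n,r)-D(e^n)=\langle a_n,z^\uparrow-(e^n)^\uparrow\rangle-\langle a_n,q^n\rangle .$$
The difference $z^\uparrow-(e^n)^\uparrow$ is bounded in $L_2$ and converges a.e., hence weakly, to $Q_{v,r}-F^{-1}$. Condition (A.1) and Lemma 3.2 give the limit. For $r=0$ the same argument applies without the last term. The Lipschitz bound in $r$ gives uniformity. ∎

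### 3.4. Normal regressors

Assume (X.2). Fix $\varepsilon\in(0,r_0)$ and put
$$B=\{b:|b|\le r_0-\varepsilon\}\cup\{b:|b|=r_0+\varepsilon\}.$$
Condition on the errors, whose empirical law converges a.s. to $F$. By (3.7), (3.9), (3.10) and Lemma 3.5, there is $\delta>0$ such that, with probability tending to one,
$$\min_{|b|\le r_0}D(e-Xb)-D(e)\le L(r_0)+\delta,\qquad\min_{b\in B}D(e-Xb)-D(e)\ge L(r_0)+2\delta .\tag{3.12}$$
The first inequality holds in this sense for every $\delta>0$.

On the event (3.12) no minimizer lies in $B$. Nor can a minimizer have norm greater than $r_0+\varepsilon$. The segment joining it to the best point of $\{|b|\le r_0\}$ would meet $B$, contradicting convexity. This proves (2.3) for all minimizers.

The law of $X$ is invariant under right rotations, and the centroid is equivariant. Thus $\widehat\beta_n/|\widehat\beta_n|$ is uniform on the sphere. This gives (2.4), and also $\max_j|\widehat\beta_{nj}|\le n^{-2/5}$ with probability tending to one.

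### 3.5. General regressors

Call $b$ *flat* if $\max_j|b_j|\le n^{-2/5}$. Under (X.1), the standard sub-Gaussian bound gives $P(\|X\|_{\rm op}>C\sqrt n)\le2e^{-n}$.

**Lemma 3.6.** *Fix $R,\delta>0$. For $y\in\mathbb R^n$ and a nonempty compact set $T$ of flat vectors of norm at most $R$, put*
$$\Gamma(X)=\min_{b\in T}D(y-Xb)-D(y).$$
*There are $\alpha>0$ and $n_0$, independent of $y$ and $T$, such that*
$$P\{|\Gamma(X)-\mathbb E\Gamma(X^\circ)|>\delta\}\le e^{-\alpha n}\qquad(n\ge n_0).$$

*Proof.* Replace $T$ by a fine net, and the scores by bounded nondecreasing scores taking a fixed finite number of values. By (A.1), (3.1) and the operator norm bound, this can be done so that $\Gamma(X)$ changes by at most $\delta/8$ outside an event of probability $2e^{-n}$, and $\mathbb E\Gamma(X^\circ)$ changes by at most $\delta/8$. Now $T$ and the set $\mathcal U$ of permutations of the scores each have at most $e^{Cn}$ elements.

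Put
$$S(X)=-\theta^{-1}\log\sum_{b\in T}\Big[\sum_{u\in\mathcal U}\exp\{\theta u^\top(y-Xb)\}\Big]^{-1}.$$
For a large fixed $\theta$, $S(X)/n$ is within $\delta/8$ of $\min_TD(y-Xb)$.

Since $|u_ib_j|\le Cn^{-2/5}$, the $k$th derivative of $S$ in any one entry of $X$ is bounded in absolute value by $Cn^{-2k/5}$, for $k=1,2,3$. Fix $|t|\le1$ and regard $e^{tS}$ as a function $f(x)$ of that entry. Then
$$|f^{(k)}(x)|\le Cn^{-2k/5}e^{C|x|}f(0).$$
By Taylor's formula, under either the given law or the normal law of the entry,
$$\mathbb Ef=f(0)+\tfrac12f''(0)+O(n^{-6/5})f(0).$$
Exchanging the two laws therefore multiplies the expectation by at most $1+Cn^{-6/5}$. We make this exchange for all $np$ entries.

The function $S$ is $C\sqrt n$-Lipschitz in the Frobenius norm, so Gaussian concentration yields
$$\mathbb E\exp[t\{S(X)-\mathbb ES(X^\circ)\}]\le\exp(Cn^{4/5}+Cnt^2).$$
Markov's inequality, with a small fixed $t$ of either sign, shows that $|S(X)-\mathbb ES(X^\circ)|>n\delta/2$ has exponentially small probability. ∎

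Let $R=r_0+\varepsilon$. Apply Lemma 3.6, given $e$, to both $X$ and $X^\circ$, with $T$ the set of flat vectors of norm at most $r_0+\varepsilon/2$. By Section 3.4, this set contains the estimator for $X^\circ$ with probability tending to one. Hence
$$\min_{|b|\le r_0+\varepsilon/2}D(e-Xb)-D(e)\le L(r_0)+o_p(1).\tag{3.13}$$

It remains to bound the dispersion from below on $B$. Write $b\in B$ as $b'+b''$, where $b'$ holds the coordinates exceeding $n^{-2/5}$ in absolute value. There are at most $R^2n^{4/5}$ of them. Round them toward zero to multiples of $1/n$, which changes the dispersion by $o_p(1)$ uniformly.

The rounded $b'$ lies in a nonrandom set $\mathcal N_n$, containing $0$, of size $\exp\{O(n^{4/5}\log n)\}$. For large $n$, the vector $b''$ lies in the set $T(b')$ of flat vectors that vanish on the support of $b'$ and satisfy
$$|b''|\le R,\qquad\big||b'|^2+|b''|^2-r_0^2\big|\ge\varepsilon r_0/2 .$$

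For fixed $b'$, the vector $y=e-Xb'$ has i.i.d. coordinates and is independent of the columns of $X$ used by $T(b')$. Thus $-Xb'$ is a vector of measurement errors for the remaining problem. Apply Lemma 3.6 conditionally and take a union bound. Uniformly over $b'\in\mathcal N_n$ with $T(b')\neq\emptyset$,
$$\min_{T(b')}D(y-Xb'')-D(e)\ge E_n(b')-o_p(1),$$
where
$$E_n(b')=\mathbb E^\circ\min_{T(b')}D(y-X^\circ b'')-D(e)$$
and $\mathbb E^\circ$ integrates over an independent $X^\circ$ only.

Let $\mathcal E_n$ be the event that $\|X\|_{\rm op}\le C\sqrt n$ and that, for all $b'\in\mathcal N_n$, the empirical distribution function of $y$ is uniformly within $n^{-1/20}$ of its expectation. By the Dvoretzky–Kiefer–Wolfowitz inequality, $P(\mathcal E_n)\to1$. We claim that for some $\delta>0$ and all large $n$, every $E_n(b')$ is at least $L(r_0)+\delta$ on $\mathcal E_n$.

Otherwise there is a subsequence of outcomes in $\mathcal E_n$ and of vectors $b_n'$ with $\limsup E_n(b_n')\le L(r_0)$. The variables $-\xi_1^\top b_n'$ are uniformly sub-Gaussian. Along a further subsequence their laws converge to that of a measurement error $v$, with $\mathbb Ev^2=\lim|b_n'|^2$. Then (3.9), Lemma 3.5 and the concentration in Lemma 3.6 for $X^\circ$ give
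$$\liminf E_n(b_n')\ge\min\big\{L(v,r):\ 0\le r\le R,\ |\mathbb Ev^2+r^2-r_0^2|\ge\varepsilon r_0/2\big\}.$$
By (3.7) the right side exceeds $L(r_0)$, a contradiction.

Therefore $\min_BD(e-Xb)-D(e)\ge L(r_0)+\delta-o_p(1)$. With (3.13), the convexity argument of Section 3.4 completes the proof of Theorem 2.1. ∎

## 4. Proofs of Theorems 2.2 and 2.3

### 4.1. Comparison with least squares

*Proof of Theorem 2.2.* Let $(r,c)$ solve (2.2). Write $Q=Q_r$, $\psi=\psi_{r,c}$, $q=\psi\circ Q$, $\eta=Q-q$ and $\tau^2=\sigma^2+r^2$. The function $Q$ is smooth with $Q'>0$. The functions $q$ and $\eta$ are nondecreasing, locally Lipschitz and square-integrable.

Take $\varphi=\Phi^{-1}$. On $\{\Delta>0\}$ we have $\eta'=0$. On $\{\Delta=0\}$ the derivative of $\Delta$ vanishes, so $q=c\varphi$ there, and hence $q'=c\varphi'$ a.e. on that set. On both sets, therefore,
$$\psi'(Q)=\frac{q'}{q'+\eta'}=\frac1{1+\eta'/(c\varphi')}\qquad\text{a.e.}$$
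For normal scores $H=1/\varphi'$, so (3.2) gives $\int\eta'/\varphi'=\langle\varphi,\eta\rangle$. By Jensen's inequality,
$$\kappa=\int_0^1\psi'(Q)\ge\frac1{1+\langle\varphi,\eta\rangle/c},\qquad\text{that is,}\qquad\langle\varphi,\eta\rangle\ge c\,\frac{1-\kappa}\kappa .$$
Lemma 3.1 gives $\langle q,\eta\rangle=c\langle\varphi,\eta\rangle$ and $c^2\ge\|q\|^2=\kappa r^2$. Hence
$$\langle q,Q\rangle=\|q\|^2+c\langle\varphi,\eta\rangle\ge\kappa r^2+(1-\kappa)r^2=r^2 .$$
On the other hand $\int q=0$, so Cauchy–Schwarz gives
$$\langle q,Q\rangle\le\sqrt\kappa\,r\tau .\tag{4.1}$$
Thus $r^2\le\kappa(\sigma^2+r^2)$, which is the asserted inequality.

If the efficiency is one, equality holds in (4.1). Then $\psi$ is affine, with slope $\kappa<1$. So $\eta$ is strictly increasing, $\Delta\equiv0$ and $q=c\varphi$. It follows that $Z_r$ is normal, and division of characteristic functions shows that $F$ is normal.

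Now let $F$ be normal and $\varphi$ arbitrary. Gaussian integration by parts gives $\langle q,Q\rangle=\kappa\tau^2$. Then (4.1) yields $r^2\ge\kappa\tau^2$, so the efficiency is at most one. For normal scores it therefore equals one. Equality again forces $\psi$ to be affine and $q=c\varphi$, so $\varphi$ must be a multiple of $\Phi^{-1}$. ∎

*Proof of Corollary 2.1.* Take $\varphi(t)=t-\frac12$. Choose $r$ so that $r^2=\pi\kappa\tau^2/3$, where $\tau^2=\sigma^2+r^2$, and put $c=2\sqrt\pi\,\kappa\tau$. The function $c(M_r-\frac12)$ has maximal slope $\sqrt2\,\kappa\le1$, so it equals $\psi_{r,c}$. Its mean derivative is $\kappa$ and its mean square is $c^2/12=\kappa r^2$. Thus $(r,c)$ solves (2.2), and the formula follows. ∎

### 4.2. The optimal scores

We first show that $Q_r-r\varphi_r^*$ is nondecreasing. The function $Q_r-r\zeta_r$ is nondecreasing, because it equals $\mathbb E(e\mid Z_r=z)$ at $z=Q_r(t)$, and this conditional mean has derivative $\operatorname{Var}(e\mid Z_r=z)/r^2$.

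The projection $\varphi_r^*$ is the derivative of the greatest convex minorant of $t\mapsto\int_0^t\zeta_r$. It is continuous, equals $\zeta_r$ at the contact points, and is constant on intervals without contact. Suppose that $\varphi_r^*(s)<\varphi_r^*(t)$, and let $s'$ and $t'$ be the first and last contact points in $[s,t]$. Then
$$r\{\varphi_r^*(t)-\varphi_r^*(s)\}=r\{\zeta_r(t')-\zeta_r(s')\}\le Q_r(t)-Q_r(s),$$
as required.

Fix any $r>0$, and apply Section 3.2 with $\varphi=\varphi_r^*$ and with $\iota^2(r)\in(0,1)$ in place of $\kappa$. We have just shown that $\psi_{r,r}\circ Q_r=r\varphi_r^*$. A projection on a cone satisfies $\langle\varphi_r^*,\zeta_r\rangle=\|\varphi_r^*\|^2=\iota^2(r)$. Hence $(r,r)$ solves (2.2).

For $s>r$, Lemma 3.4 now gives $\lambda(s)>0$, that is,
$$\langle\psi_s\circ Q_s,\zeta_s\rangle>\iota^2(r)\,s=\iota(r)\,\|\psi_s\circ Q_s\| .$$
Thus $\iota(s)>\iota(r)$. By Lemma 3.3, $r_*$ exists and is unique. The choice $r=r_*$ proves Theorem 2.3(i).

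### 4.3. A lower bound uniform in the loss

The upper bound in Theorem 2.3(ii) follows from (i) and Theorem 2.1. For the lower bound, fix $0<r_1<r_2<r_*$.

*Reduction to scores.* Almost surely no residual vector $e-Xb$ is constant, once $n>p+1$. For $b\in\mathcal A_n$, the subgradient condition therefore provides $u\ne0$ with $\sum u_i=0$ and $X^\top u=0$, ordered in the same way as $e-Xb$. Normalize $\|u\|=1$ and take $a=u^\uparrow$. For every $\tilde b$,
$$D_a(e-Xb)=\langle u,e-Xb\rangle=\langle u,e-X\tilde b\rangle\le D_a(e-X\tilde b).$$
So $b$ minimizes the dispersion with scores $a$.

The kernel of $X^\top$ is a uniformly distributed subspace of codimension $p$. Kashin's theorem [16] gives $k_0=k_0(\kappa)>0$ such that, with probability tending to one, every $u$ in such a subspace satisfies $\|u\|_1\ge k_0\|u\|$. It thus suffices to consider the set $\mathcal S_n$ of centered nondecreasing scores with $\|a\|=1$ and $\|a\|_1\ge k_0$.

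*Uniform comparison.* Put
$$\Gamma(a,r)=\min_{|b|\le r}D_a(e-Xb)-D_a(e),\qquad\Gamma'(a,r)=\min_{s\le r}\Lambda_n(e,s)-D_a(e).$$
Given $e$, the variable $\Gamma'(a,r)$ is $r\sqrt{2/n}$-Lipschitz in $(g,h)$. Gaussian concentration about its conditional mean, together with (3.9) and (3.10), gives
$$P\{|\Gamma(a,r)-\Gamma'(a,r)|>2t\}\le6\exp\{-nt^2/(4r^2)\}.$$

By (3.1) and the second expression in (3.8), both functions are Lipschitz in $a$ with constants $O_p(1)$. The entries of $a\in\mathcal S_n$ lie in $[-\sqrt n,\sqrt n]$. Rounding them down to multiples of $\varepsilon$ produces at most $(n+1)^{2\sqrt n/\varepsilon+2}$ nondecreasing vectors. So $\mathcal S_n$ has $\varepsilon$-nets of size $e^{o(n)}$, and
$$\sup_{a\in\mathcal S_n}|\Gamma(a,r_j)-\Gamma'(a,r_j)|\stackrel p\to0,\qquad j=1,2.\tag{4.2}$$

*Descent of the auxiliary problem.* Put $z=e+r_2g$, and let $u$ be the maximizer (3.11) at $r_2$. Choose $\varepsilon$ with $V_\varepsilon(Q_{r_2})>\kappa r_2^2$. By Lemma 3.1(ii), with probability tending to one,
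$$\|u\|=r_2k_n/c\ge\varepsilon k_0/2\qquad\text{for all }a\in\mathcal S_n .$$

Let $\zeta^n$ list the $g_i$ in the order of the $z_i$. By the strong law, $\zeta^n$ is bounded in $L_4$ and $\int_0^t\zeta^n\to\int_0^t\zeta_{r_2}$ for all $t$. Since $u_i$ is a nondecreasing function of $z_i$, (3.5) gives
$$\langle u,g\rangle\le\{\iota(r_2)+o_p(1)\}\|u\|$$
uniformly in $a$. Inserting the same $u$ in (3.8) at $r_1$, we obtain
$$\Lambda_n(e,r_1)-\Lambda_n(e,r_2)\ge(r_2-r_1)\,\|u\|\,\{\sqrt\kappa-\iota(r_2)-o_p(1)\}.$$

As $\iota(r_2)<\sqrt\kappa$, the right side exceeds a fixed $\delta>0$ for all $a\in\mathcal S_n$, with probability tending to one. By convexity in $r$, it follows that $\Gamma'(a,r_1)\ge\Gamma'(a,r_2)+\delta$. Then (4.2) gives $\Gamma(a,r_1)>\Gamma(a,r_2)$ for all $a\in\mathcal S_n$, again with probability tending to one. On this event no member of $\mathcal A_n$ has norm at most $r_1$. This proves (ii).

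### 4.4. Unknown error distribution

Given the observations used to compute $\widehat\beta^{(k)}$, the reserved residuals are i.i.d. copies of $Z_r$ with $r=|\widehat\beta^{(k)}|$. Let $\chi$ be the characteristic function of $F$. The conditional mean of $T_k$ is $\omega(|\widehat\beta^{(k)}|)$, where
$$\omega(r)=\mathbb E\{|\chi(G)|^2\exp(-r^2G^2)\}$$
is continuous and strictly decreasing. By Hoeffding's inequality,
$$\max_{k\le J}\big|T_k-\omega(|\widehat\beta^{(k)}|)\big|\stackrel p\to0.$$
Since $p/(n-2J)\to\kappa$, Theorem 2.1 gives $|\widetilde\beta_n|\le r_0(\varphi_k)+o_p(1)$ for each fixed $k$.

By Lemma 3.2, $L(r)$ is continuous in $\varphi$ for each $r>0$. By strict convexity, so is its minimizer $r_0(\varphi)$. Part (i) and the density of the $\varphi_k$ therefore give $|\widetilde\beta_n|\le r_*+o_p(1)$. Part (ii), applied to the $n-2J$ observations, gives the reverse inequality. Finally, $\widetilde\beta_n$ is rotation equivariant, so (2.4) follows as in Section 3.4. This completes the proof of Theorem 2.3. ∎

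## 5. Numerical illustration

Table 1 evaluates the limiting efficiencies under normal errors, where least squares is optimal. The entries come from closed formulas, not from simulation.

The first two rows follow from Theorem 2.2 and Corollary 2.1. For sign scores and centered normal errors, $\psi_{r,c}$ is odd and hence equals $[\,\cdot\,]_c$. Then (2.2) gives the efficiency
$$\frac{\kappa^2/\mathbb E[G]_k^2-\kappa}{1-\kappa},\qquad 2\Phi(k)-1=\kappa .$$

**Table 1.** Efficiency relative to least squares under normal errors.

| Scores | $\kappa\to0$ | $0.1$ | $0.3$ | $0.5$ | $0.7$ |
|---|---|---|---|---|---|
| Normal | 1 | 1 | 1 | 1 | 1 |
| Wilcoxon | 0.955 | 0.950 | 0.936 | 0.910 | 0.850 |
| Sign | 0.637 | 0.643 | 0.657 | 0.673 | 0.697 |

At $\kappa=0.7$, Wilcoxon scores lose more under normal errors than they can lose under any error distribution in fixed dimension. Normal scores lose nothing at any $\kappa$. By Theorem 2.2, they gain strictly under every nonnormal continuous error distribution with finite variance.
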